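\documentclass{amsproc}

\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\const}{{\mathcal C}}
\newcommand{\tiles}{{\mathcal T}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Tilings which carry compactly supported frames]{Necessary and sufficient conditions for frames of compactly supported wave packets adapted to frequency tilings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which tilings of frequency space carry a frame of smooth, compactly supported wave packets. No regularity of the tiling is assumed, and windows may be shared among the tiles in any prescribed way. In every dimension the answer is a testing condition on Christoffel functions. On the line we turn it into a real-variable condition by describing the moduli of band-limited functions from above and from below. For the Whitney tiling of a porous set it reduces to the boundedness of a sum of Jones type, which fails for the middle-thirds Cantor set. The same condition implies the $A_1$ inequality of Rubio de Francia, recently shown to be false in general. For symmetric Cantor sets with integer ratios the two are equivalent.
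\end{abstract}
\maketitle

\section{Introduction}

Wave packet frames adapted to a tiling of frequency space are easy to produce when the packets may have compact Fourier support. Some arguments call for compact support in physical space instead, and this need arose in the work of Gressman and Urheim \cite{GU} on multilinear oscillatory integrals. The Fourier transform of each packet then has a tail reaching every other tile, and the tails of infinitely many tiles may pile up at one frequency. Conditions which prevent this are known in the setting of decomposition spaces \cite{NR,BV}. Gressman \cite{G} set the goal of treating tilings which are as general as possible. Building on \cite{HLW,LWW} and on a theorem of Ingham \cite{I}, he showed that one smooth, compactly supported window serves all tilings whose tile shapes vary slowly enough.

These conditions are sufficient but not necessary. In the wavelet tiling, for example, the tails are controlled by a zero of the Fourier transform of the window and not by its decay. This article gives conditions which are both necessary and sufficient. We are not aware of any earlier ones.

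We follow the notation of \cite{G}. Let $|\cdot|$ be the $\ell^\infty$ norm on $\R^d$, let $K := [-\frac12,\frac12]^d$ and $e(x) := e^{2\pi i x}$, and put $\widehat f(\xi) := \int f(x) e(-x\cdot\xi)\,dx$. A \emph{tile} is a pair $T = (D,\xi_T)$ with $D$ an invertible matrix. The same letter denotes the set $\xi_T + DK$, and $sT := \xi_T + sDK$. For functions $\psi$ and $G$ define
\[ \psi_{T,k}(x) := |\det D|^{1/2} e(\xi_T\cdot x)\,\psi(k + D^t x), \qquad G^T(\xi) := G(D^{-1}(\xi-\xi_T)). \]
For a measure $\mu$ define $\mu_T$ by $\int G\,d\mu_T = \int G^T d\mu$. A \emph{tiling} is a countable family $\tiles$ of tiles for which there are $\const\geq1$ and $\theta\in(0,1)$ such that almost every point lies in at most $\const$ tiles and in at least one of the sets $(1-\theta)T$. This is the covering hypothesis of \cite{G}, without the regularity hypothesis.

To record which tiles must share a window, we fix a partition of $\tiles$ into classes $\alpha$. The extreme cases are a \emph{single window} (one class) and \emph{free windows} (one tile in each class). Windows $\psi_\alpha\in L^2(\R^d)$ generate the system of all $(\psi_\alpha)_{T,k}$ with $T\in\alpha$ and $k\in\Z^d$. The system is \emph{adapted} if there is an $a>0$ such that every $\psi_\alpha$ is supported in $[-a,a]^d$ and satisfies $|\widehat\psi_\alpha|\geq 1/a$ on $(1-\theta)K$. Finally, for a positive measure $\nu$ let
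\[ \lambda_a(\nu,t) := \inf\Big\{ \int |\widehat\varphi|^2 d\nu \ : \ \varphi\in L^2,\ \supp\varphi\subset[-a,a]^d,\ \widehat\varphi(t)=1 \Big\}. \]
This is the band-limited version of the Christoffel function of $\nu$.

\begin{theorem}[Testing criterion] \label{testthm}
For any tiling of $\R^d$ and any partition into classes, the following are equivalent.
\begin{enumerate}
\item[(i)] Some adapted system is a Bessel sequence.
\item[(ii)] There are $a,B<\infty$ such that every finite positive Borel measure $\mu$ and every $t\in(1-\theta)K$ satisfy
\begin{equation} \label{testing}
\sum_\alpha \lambda_a\Big(\sum_{T\in\alpha}\mu_T,\,t\Big) \leq B\,\mu(\R^d).
\end{equation}
\item[(iii)] For every $\epsilon\in(0,1)$ there is an adapted system whose windows form a bounded subset of $C_c^\infty(\R^d)$ and which satisfies, for all $f \in L^2$,
\[ (1-\epsilon)\|f\|^2 \leq \sum_\alpha\sum_{T\in\alpha}\sum_{k\in\Z^d} |\langle f,(\psi_\alpha)_{T,k}\rangle|^2 \leq (\const+\epsilon)\|f\|^2. \]
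\end{enumerate}
The supports and derivatives of the windows in \textup{(iii)} have bounds depending only on $a,B,\const,\theta,d$ and $\epsilon$.
\end{theorem}

When these conditions hold we say that $\tiles$ \emph{carries a compactly supported frame}. With free windows, the terms of \eqref{testing} are Capon's minimum-variance estimates \cite{Ca} of the power of $\mu$ in each tile. The condition says that these estimates do not overcount the total power by more than a constant factor. If it fails, giving up the lattice of translations does not help (Proposition \ref{irregular}).

Our main result removes all reference to the Fourier transform when $d=1$. An \emph{$m$-screen} consists of pairwise disjoint intervals $Q\subset\R\setminus(-\frac12,\frac12)$ satisfying
\begin{equation} \label{short}
|Q|\geq \frac1m, \qquad \sum_Q \frac{|Q|^2}{\dist(0,Q)^2}\leq m,
\end{equation}
together with a list $Z_Q$ of at most $m|Q|$ points of $\overline Q$ for each $Q$. Repetitions are allowed. We identify the screen with the function
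\[ \sigma(t) := \prod_{z\in Z_Q}\frac{|t-z|}{2|Q|} \quad\text{if } t\in Q, \qquad \sigma(t) := 1 \quad\text{if $t$ lies in no $Q$}. \]
Each factor is at most $\frac12$. Short intervals with well-placed points play the role of vanishing moments, and long intervals with many points play the role of subexponential decay. The sum in \eqref{short} is the shortness condition of Beurling and Malliavin \cite{BM2}; see also \cite{P}.

\begin{theorem}[Tilings of the line] \label{linethm}
For any tiling of $\R$ and any partition into classes, the conditions of Theorem \ref{testthm} are equivalent to each of the following.
\begin{enumerate}
\item[(iv)] Some Bessel sequence is generated by windows which are supported in a fixed bounded interval and satisfy $\inf_\alpha\max_K|\widehat\psi_\alpha|>0$.
\item[(v)] There are an $m$ and $m$-screens $\sigma_\alpha$ such that $\sum_\alpha\sum_{T\in\alpha}\sigma_\alpha^T\in L^\infty(\R)$.
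\end{enumerate}
\end{theorem}

For a single window, (iv) asks only that $\psi$ be nonzero. Thus a tiling of the line has a frame generated by one compactly supported window if and only if $\sum_T\sigma^T$ is bounded for some screen $\sigma$. The window we construct depends on the tiling only through $\sigma$, $\const$, $\theta$ and the bound in (v). So the theorem also identifies the classes of tilings of $\R$ which share one window with uniform frame bounds, which was the second aim of \cite{G}. Since (v) is a metric condition, it has a consequence which is not visible from the definition of a frame.

\begin{corollary} \label{bilip}
With free windows, the property of carrying a compactly supported frame is invariant under bi-Lipschitz homeomorphisms of the frequency line.
\end{corollary}

For tilings which accumulate on a set, the criterion becomes simpler. Let $E\subset\R$ be a nonempty closed null set, and write $|T|$ for the length of a tile. A \emph{Whitney tiling} for $E$ is a tiling with $\const^{-1}|T|\leq\dist(T,E)\leq\const|T|$ for all $T$. To obtain the \emph{standard} one, bisect each bounded component of $\R\setminus E$, cut the halves and the unbounded components into intervals $J$ with $|J|=\dist(J,E)$, and use the tiles $\frac32J$ with $\theta=\frac13$. The set $E$ is \emph{porous} if for some $\nu>0$ every interval $Q$ contains an interval of length $\nu|Q|$ which misses $E$.

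Call $E$ \emph{thin} if there are an $m$ and sets $Z_k\subset\R$, $k\in\Z$, such that $Z_k$ has at most $m$ points in every interval of length $2^k$ and
\begin{equation} \label{thin}
\sup_{\xi\in E}\ \sum_{k\in\Z}\beta_k(\xi)^m<\infty, \qquad\text{where } \beta_k(\xi) := \min\{1,\,2^{-k}\dist(\xi,Z_k)\}.
\end{equation}
This resembles the square function of Jones \cite{J}, with finite sets in place of lines.

\begin{theorem}[Whitney tilings] \label{whitneythm}
Let $\tiles$ be a Whitney tiling for $E$, with free windows. If $E$ is thin, then $\tiles$ carries a compactly supported frame. If $E$ is porous, the converse holds as well.
\end{theorem}

As an example, fix ratios $q_n\geq3$, and let $\ell_0:=1$ and $\ell_n:=\ell_{n-1}/q_n$. Start with $[0,1]$, and at generation $n$ replace each interval by its two end subintervals of length $\ell_n$. The resulting Cantor set $E(q)$ is porous.

\begin{proposition} \label{cantor}
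The set $E(q)$ is thin if and only if
\begin{equation} \label{series}
\sum_n (q_{n+1}q_{n+2}\cdots q_{n+m})^{-m}<\infty \quad\text{for some } m.
\end{equation}
\end{proposition}

For nondecreasing ratios, \eqref{series} says that $q_n\geq n^\delta$ for some $\delta>0$ and all large $n$. So no Whitney tiling for the middle-thirds set carries a compactly supported frame. The same is true when $q_n$ grows like $\log n$, although $E(q)$ then has dimension zero. Frames do exist when $q_n=n+2$.

\begin{proof}[Proof of Proposition \ref{cantor}]
Distinct intervals of generation $n$ are at distance at least $\ell_n$. Assume \eqref{series}. For $k>0$ let $Z_k:=\{0\}$. For $\ell_{n+1}<2^k\leq\ell_n$ let $Z_k$ consist of the left endpoints of generation $n+m+1$. It has at most $2^{m+2}$ points in any interval of length $2^k$. On $E(q)$, the sum of $\beta_k^m$ over this range of $k$ is at most $2(\ell_{n+m+1}/\ell_{n+1})^m$. Hence $E(q)$ is thin.

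Conversely, assume \eqref{thin} and choose $b\geq m$ with $2^b\geq12m$. Given $n$, choose $k$ with $2^k\leq\ell_n<2^{k+1}$. Different $n$ give different $k$. At most $6m$ points of $Z_k$ lie within $\ell_n$ of a given interval of generation $n$. Each is closer than $\ell_{n+b}/2$ to at most one of the $2^b$ descendants of that interval in generation $n+b$. So $\beta_k\geq\ell_{n+b}/(2\ell_n)$ on at least half of these descendants. Integrating the sum in \eqref{thin} against the natural measure on $E(q)$ gives $\sum_n(\ell_{n+b}/\ell_n)^m<\infty$, which implies \eqref{series}.
\end{proof}

Our last theorem shows that the same threshold governs a classical inequality. Let $S_I$ be the Fourier projection to an interval $I$, and let $M$ be the uncentered maximal operator. Let $[w]_{A_1}$ be the least $C$ with $Mw\leq Cw$ almost everywhere. Rubio de Francia \cite{RdF} conjectured that
\begin{equation} \label{rdf}
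\sum_I\int|S_If|^2w\leq C\int|f|^2w \qquad (w\in A_1)
\end{equation}
for every family of disjoint intervals. The inequality is known for congruent intervals, for lacunary intervals and for combinations of the two (see \cite{GRS}). It also holds for even, radially decreasing weights and in the Walsh model \cite{DFPR}. The conjecture has just been disproved by Shakhmurov and Shahmurov \cite{SS} and by Kr\'ol \cite{Kr}, which raises the question of which families satisfy it. Say that $E$ has the \emph{$A_1$ property} if \eqref{rdf} holds for the components of $\R\setminus E$, with $C$ depending only on $E$ and on an upper bound for $[w]_{A_1}$.

\begin{theorem}[The $A_1$ inequality] \label{weightthm}
If the standard Whitney tiling for $E$ carries a compactly supported frame with free windows, then $E$ has the $A_1$ property. In particular every thin set has it. If the ratios $q_n\geq3$ are integers, then the following are equivalent: $E(q)$ has the $A_1$ property; its Whitney tilings carry compactly supported frames with free windows; \eqref{series} holds.
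\end{theorem}

Two limitations should be noted. For $d\geq2$ our only criterion is the analytic condition \eqref{testing}. We also do not claim that the $A_1$ property implies the existence of frames for general sets.

Section \ref{sumsec} reduces frames to bounded sums of band-limited functions, and Section \ref{testsec} proves Theorem \ref{testthm}. Section \ref{screensec}, the core of the paper, compares band-limited functions with screens in both directions. Theorems \ref{linethm}, \ref{whitneythm} and \ref{weightthm} are proved in Sections \ref{linesec}, \ref{whitneysec} and \ref{weightsec}.

\section{Discrete frames and sums of band-limited functions} \label{sumsec}

We abbreviate $\sum_\alpha\sum_{T\in\alpha}$ by $\sum_{\alpha,T}$. The \emph{spectrum} of a bounded function is the support of its inverse Fourier transform. The second assertion of the next lemma is a form of \cite[Proposition 4.1]{HLW}.

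\begin{lemma}[Bessel sequences] \label{bessel}
If $\{\varphi_i\}$ is a Bessel sequence with bound $B$, then for all $\xi$ and $r$,
\begin{equation} \label{boxtest}
\sum_{i\,:\,\supp\varphi_i\subset[-r,r]^d}|\widehat\varphi_i(\xi)|^2\leq B(2r)^d.
\end{equation}
If compactly supported windows $\psi_\alpha$ generate a Bessel sequence with bound $B$, then
\begin{equation} \label{calderon}
\sum_{\alpha,T}|\widehat\psi_\alpha^{\,T}(\xi)|^2\leq B \quad\text{for every }\xi.
\end{equation}
\end{lemma}
\begin{proof}
For \eqref{boxtest}, apply the Bessel inequality to $e(\xi\cdot x)\one_{[-r,r]^d}(x)$. The Fourier transform of $(\psi_\alpha)_{T,k}$ has squared modulus $|\det D|^{-1}|\widehat\psi_\alpha^{\,T}|^2$. For fixed $T$, the number of these packets supported in $[-r,r]^d$ is at least $(1-o(1))|\det D|(2r)^d$ as $r\to\infty$. This gives \eqref{calderon} for every finite set of tiles, and hence for all of them.
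\end{proof}

In the other direction we use the following result \cite[Theorem 3]{G}. Let $\omega(t):=|t|^{d+1}\one_{|t|\geq1/2}$. There is a $c_d>0$ such that, if $A>0$, $\epsilon\in(0,1)$ and
\begin{equation} \label{gressman}
A\leq\sum_{\alpha,T}|\widehat\psi_\alpha^{\,T}|^2\leq A', \qquad \sum_{\alpha,T}|\widehat\psi_\alpha^{\,T}|^2\omega^T\leq c_d\epsilon^2A
\end{equation}
almost everywhere, then the system is a frame with bounds $(1-\epsilon)A$ and $(1+\epsilon)A'$.

\begin{lemma}[From sums to frames] \label{smoothing}
Let $G_\alpha\geq0$ be continuous functions with spectrum in $[-a,a]^d$. Suppose that $G_\alpha\geq c>0$ on $(1-\theta)K$ and $\sum_{\alpha,T}G_\alpha^T\leq B$ almost everywhere. Then condition \textup{(iii)} holds, and $\psi_\alpha$ depends only on $G_\alpha$ and on $c,B,\const,\theta,d,\epsilon$.
\end{lemma}
\begin{proof}
Let $\delta>0$ be small. Since $G_\alpha\leq B$, the function $H_\alpha:=1-(1-G_\alpha/B)^n$ satisfies $0\leq H_\alpha\leq\min\{1,nG_\alpha/B\}$. It has spectrum in $[-na,na]^d$, and $\sum_{\alpha,T}H_\alpha^T\leq n$. Choose $n$ so large that $H_\alpha\geq1-\delta$ on $(1-\theta)K$.

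Next choose $\eta\in C_c^\infty$ such that $0\leq\widehat\eta\leq1$, $\widehat\eta\geq1-\delta$ on $(1-\theta)K$, and $(1+\omega)\widehat\eta^{\,2}\leq\delta/n$ for $|t|\geq\frac12$. As in \cite[Corollary 1]{G}, one can take $\widehat\eta$ to be the convolution of $\one_{(1-\theta/2)K}$ with $R^d\widehat\varphi(R\,\cdot)$, where $\varphi\in C_c^\infty$, $\widehat\varphi\geq0$, $\int\widehat\varphi=1$ and $R$ is large.

Define $\widehat\psi_\alpha:=H_\alpha\widehat\eta$. These windows are supported in a fixed cube, and the bound $|\widehat\psi_\alpha|\leq\widehat\eta$ controls all their derivatives. The first sum in \eqref{gressman} lies between $(1-\delta)^4$ and $\const+\delta$, and the second is at most $\delta$. Taking $\delta$ small completes the proof.
\end{proof}

\section{Proof of Theorem \ref{testthm}} \label{testsec}

Clearly (iii) implies (i). If (i) holds, use $\varphi=\psi_\alpha/\widehat\psi_\alpha(t)$ in the definition of $\lambda_a$ and integrate \eqref{calderon} against $\mu$. This gives (ii).

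Assume (ii), and fix $t\in(1-\theta)K$ and a finite family $\tiles_0\subset\tiles$. Let $\Gamma$ be the convex hull of the functions $|\widehat\varphi|^2$, where $\varphi$ is as in the definition of $\lambda_a(\cdot,t)$. In the real Banach space $C_0(\R^d)$ consider the convex sets
\[ \mathcal V:=\Big\{\sum_\alpha\sum_{T\in\alpha\cap\tiles_0}G_\alpha^T \ : \ G_\alpha\in\Gamma\Big\}, \qquad \mathcal U:=\{u \ : \ u<B+1\text{ everywhere}\}. \]
We claim that they meet. The set $\mathcal U$ is open, so otherwise the Hahn--Banach theorem gives a nonzero finite signed measure $\mu$ with $\int u\,d\mu\leq\int v\,d\mu$ for all $u\in\mathcal U$ and $v\in\mathcal V$. Since $\mathcal U$ contains every nonpositive function, $\mu$ is positive. Therefore
\[ (B+1)\mu(\R^d)\leq\inf_{v\in\mathcal V}\int v\,d\mu=\sum_\alpha\lambda_a\Big(\sum_{T\in\alpha\cap\tiles_0}\mu_T,\,t\Big), \]
which contradicts \eqref{testing}.

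For the classes meeting $\tiles_0$, the resulting functions satisfy $0\leq G_\alpha\leq B+1$ and $G_\alpha(t)=1$, and they have spectrum in $[-2a,2a]^d$. By Bernstein's inequality their gradients are uniformly bounded. Let $\tiles_0$ increase to $\tiles$ and pass to a diagonal subsequence converging locally uniformly. We obtain functions $G_{\alpha,t}$ with the same properties and with $\sum_{\alpha,T}G_{\alpha,t}^T\leq B+1$.

Each $G_{\alpha,t}$ is at least $\frac12$ on a cube centered at $t$ whose size depends only on $a,B,d$. Summing over a sufficiently fine finite net of points $t$ produces functions to which Lemma \ref{smoothing} applies. This proves (iii). \qed

\medskip
The testing condition is also necessary for systems with no lattice structure, provided the packets assigned to each tile really occupy its frequencies.

\begin{proposition}[Irregular systems] \label{irregular}
Let $\{\varphi_{T,i}\}$ be a Bessel sequence in which each $\varphi_{T,i}$ is supported in a translate of $(D^t)^{-1}[-a,a]^d$, where $T=(D,\xi_T)$. Suppose that for some $A>0$, every $T \in \tiles$ and every $\xi\in(1-\theta)T$,
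\[ \liminf_{r\to\infty}\ (2r)^{-d}\sum_{i\,:\,\supp\varphi_{T,i}\subset[-r,r]^d}|\widehat\varphi_{T,i}(\xi)|^2\geq A. \]
Then \eqref{testing} holds with free windows.
\end{proposition}
\begin{proof}
Each $|\widehat\varphi_{T,i}|$ equals $|\widehat\varphi|^T$ for some $\varphi$ supported in $[-a,a]^d$. Hence
\[ \lambda_a(\mu_T,t)\,|\widehat\varphi_{T,i}(\xi_T+Dt)|^2\leq\int|\widehat\varphi_{T,i}|^2d\mu. \]
Sum over the packets supported in $[-r,r]^d$, use \eqref{boxtest}, divide by $(2r)^d$, and apply Fatou's lemma.
\end{proof}

\section{Band-limited functions and screens} \label{screensec}

From now on $d=1$. Recall that an entire function of exponential type at most $a$ which is bounded by $1$ on $\R$ satisfies $|F(z)|\leq e^{a|\Im z|}$ and has spectrum in $[-\frac a{2\pi},\frac a{2\pi}]$. We show first that such a function dominates a screen, and then that every screen dominates such a function. The starting point is a standard minimum modulus estimate.

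\begin{lemma}[Local lower bound] \label{minmod}
Let $F$ be entire with $|F(z)|\leq e^{a|\Im z|}$, and let $|F(t_0)|\geq e^{-L}$ for some real $t_0$. Let $Q\subset[t_0-\rho,t_0+\rho]$ be an interval, and put $\Lambda:=L+8a\rho$. Then there are $n\leq2\Lambda$ points $x_1,\dots,x_n\in\overline Q$ such that
\[ |F(t)|\geq e^{-2\Lambda}\prod_{i=1}^n\frac{|t-x_i|}{5\rho} \qquad (t\in Q). \]
\end{lemma}
\begin{proof}
Let $f(z):=F(t_0+\rho z)$. By Jensen's formula on $|z|\leq8$, the zeros $z_i$ of $f$ in $|z|<4$ number at most $\Lambda/\log2\leq2\Lambda$. Write $f=bg$, where $b(z):=\prod_i4(z-z_i)/(16-\overline z_iz)$. The function $8a\rho-\log|g|$ is nonnegative and harmonic in $|z|<4$, and it is at most $\Lambda$ at the origin. Harnack's inequality gives $|g|\geq e^{-2\Lambda}$ on $|z|\leq1$. On the same disc $|b(z)|\geq\prod_i|z-z_i|/5$. Let $x_i$ be the point of $\overline Q$ nearest to $t_0+\rho z_i$. This replacement does not increase the distance to any $t\in Q$.
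\end{proof}

\begin{proposition}[A screen below a band-limited function] \label{below}
For every $a\geq1$ there is an $m$ with the following property. If $F$ is entire, $|F(z)|\leq e^{a|\Im z|}$ and $\max_K|F|\geq1/a$, then some $m$-screen satisfies $\sigma(t)\leq|F(t)|^2$ for all $|t|\geq\frac12$.
\end{proposition}
\begin{proof}
Let $u:=-\log|F|\geq0$ on $\R$. By Cauchy's estimate for $F'$, there are $t_0\in K$ and $\delta=\delta(a)>0$ with $|F(t_0+i\delta)|\geq1/(2a)$. The function $e^{iaz}F(z)$ is bounded in the upper half-plane, so the logarithm of its modulus is at most the Poisson integral of $-u$. It follows that
\[ \int_\R\frac{u(t)}{1+t^2}\,dt\leq A, \qquad A=A(a)\geq1. \]

Partition $\{|t|\geq\frac12\}$ into the blocks $\pm[2^j-\frac12,2^{j+1}-\frac12)$, $j\geq0$. Consider the blocks and all intervals of length at least $1$ obtained from them by repeated bisection. Call such an interval $Q$ \emph{deep} if $\int_Qu>5A|Q|^2$. On the $j$th block $1+t^2\leq5\cdot4^j$, so no block is deep.

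Select the maximal deep intervals, together with the unit intervals contained in no deep interval. These partition $\{|t|\geq\frac12\}$. Since $1+t^2\leq20\dist(0,Q)^2$ on $Q$, the deep ones contribute at most $4$ to the sum in \eqref{short}. The unit intervals contribute at most $10$.

Every selected $Q$ either is not deep or has a parent which is not deep. Thus $\int_Qu\leq20A|Q|^2$, and $u\leq20A|Q|$ at some point of $Q$. Apply Lemma \ref{minmod} at that point with $\rho=|Q|$, so that $\Lambda=(20A+8a)|Q|$. Since $n\leq2\Lambda$, we get
\[ |F(t)|^2\geq e^{-8\Lambda}\prod_{i=1}^n\Big(\frac{|t-x_i|}{2|Q|}\Big)^2 \qquad (t\in Q). \]
Let $Z_Q$ list each $x_i$ twice, along with any $\lceil12\Lambda\rceil$ further points of $Q$. These further points contribute a factor at most $2^{-12\Lambda}\leq e^{-8\Lambda}$.
\end{proof}

The converse uses the Beurling--Malliavin multiplier theorem \cite{BM1}, in the following form (see \cite{MNH}). If $\Omega\geq0$ is Lipschitz on $\R$ and $\int\Omega(t)(1+t^2)^{-1}dt<\infty$, then some nonzero entire function $V$ of exponential type at most $1$ satisfies $|V|\leq e^{-\Omega}$ on $\R$. The summation argument which makes this uniform is due to Bourgain and Dyatlov \cite{BD}.

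\begin{lemma}[Uniform multipliers] \label{multiplier}
For every $A$ there is a $c>0$ with the following property. If $\Omega\geq0$ is $1$-Lipschitz and $\int\Omega(t)(1+t^2)^{-1}dt\leq A$, then some entire function $W$ of exponential type at most $2$ satisfies $0\leq W\leq c^{-1}e^{-c\Omega}$ on $\R$ and $W\geq c$ on $K$.
\end{lemma}
\begin{proof}
There is a $c_0\in(0,1)$ such that each such $\Omega$ admits a $V$ of type at most $1$ with $|V|\leq e^{-c_0\Omega}$ and $\int_K|V|^2\geq c_0$. Otherwise, for each $n \geq 1$ some $\Omega_n$ is a counterexample with $c_0=2^{-n}$. The multiplier theorem applied to $\sum_n2^{-n}\Omega_n$ then gives one $V$ which works for every large $n$, a contradiction. Now put $W(t):=\int_{-1}^1|V(t+s)|^2ds$ for real $t$.
\end{proof}

\begin{proposition}[A band-limited function below a screen] \label{above}
For every $m$ and $\theta$ there is a $C$ with the following property. For each $m$-screen $\sigma$ there is an entire function $F$ of exponential type at most $C$ with $|F|\leq C\sigma$ on $\R$ and $|F|\geq1/C$ on $(1-\theta)K$.
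\end{proposition}
\begin{proof}
We may take $m$ to be an integer. Constants in this proof depend only on $m$ and $\theta$. Let $\ell=\ell_Q$ and $c_Q$ be the length and center of $Q$, and put $R:=288$. Call $Q$ \emph{remote} if $\dist(Q,K)\geq4R\ell$, and \emph{close} otherwise.

\emph{Step 1: the close intervals.} A close interval has $\dist(0,Q)\leq(\frac m2+4R)\ell$, so by \eqref{short} there are boundedly many of them. Also $|z|\geq\max\{\frac12,\ell/\sqrt m\}$ for all $z\in\overline Q$. For $t\in Q$ and $z\in\overline Q$ we therefore have
\[ \Big|\cos\frac{\pi t}{2z}\Big|\leq\pi\sqrt m\,\frac{|t-z|}{2\ell}, \qquad \Big|\cos\frac{\pi t}{2c_Q}\Big|\leq\gamma:=\sin\frac{\pi}{2(1+2/\sqrt m)}<1. \]
Choose an integer $k$ with $\gamma^k\pi\sqrt m\leq1$, and form a product of Ingham's kind:
\[ \Pi(t):=\prod_{Q\text{ close}}\ \prod_{z\in Z_Q}\cos\frac{\pi t}{2z}\,\cos^k\frac{\pi t}{2c_Q}. \]
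Then $|\Pi|\leq1$ on $\R$, and $|\Pi|\leq\sigma$ on every close interval. Taken over all the cosines $\cos\frac{\pi t}{2z}$ in the product, the sum of $1/|z|$ is bounded. So $\Pi$ has bounded type. On $(1-\theta)K$ each cosine is at least $e^{-C/|z|}$, so $\Pi$ is bounded below there.

\emph{Step 2: a rational factor for each remote interval.} Let $m':=8m$, and let $\mathcal L$ be the set of points $(j+i)/m'$ with $j\in\Z$. Fix a remote $Q$. Let $n:=\#Z_Q$, and let $N$ be the number of points of $\mathcal L$ with real part in $Q$. Since $m'\ell\geq8$, we have $4m\ell\leq N\leq9m\ell$. In particular $N\geq\max\{4,2n\}$.

Use the variable $u:=(t-c_Q)/\ell$. Let $p(u)$ be the monic polynomial whose roots correspond to $Z_Q$, and let $q(u)$ be the one whose roots correspond to these $N$ points. All the roots lie in $|u|\leq1$. Divide to get $q=pr+s$ with $\deg s<n$, and define
\[ \Phi_Q:=\frac{pr}{q}=1-\frac sq. \]
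For $\rho\geq2$, Cauchy's formula gives
\[ \frac1{2\pi i}\oint_{|v|=\rho}\frac{q(v)}{p(v)}\,\frac{dv}{v-u}=\begin{cases}r(u),&|u|<\rho,\\-s(u)/p(u),&|u|>\rho.\end{cases} \]

Suppose first that $|u|\geq R$. Taking $\rho=2$ gives $|s/p|\leq3^N$. Also $|p/q|\leq4^N|u|^{-N/2}$. Therefore
\begin{equation} \label{far}
|\Phi_Q(t)-1|\leq\Big(\frac{144}{|u|}\Big)^{N/2}\leq\min\Big\{\frac14,\ \frac{C\ell}{|t-c_Q|^2}\Big\} \qquad (|t-c_Q|\geq R\ell).
\end{equation}
In the last step we used $N/2\geq2$ to extract $|u|^{-2}$, and $N/2\geq2m\ell$ to absorb one factor of $\ell$.

Suppose next that $|u|<R$ and $\dist(t,\mathcal L)\geq1/(2m')$. Taking $\rho=2R$ gives $|r(u)|\leq C^N$. The $j$th nearest point of $\mathcal L$ is at distance at least $j/(4m')$ from $t$, so $|q(u)|\geq N!\,(4m'\ell)^{-N}\geq(8e)^{-N}$. Therefore
\begin{equation} \label{near}
|\Phi_Q(t)|\leq e^{C\ell}\prod_{z\in Z_Q}\frac{|t-z|}{2\ell}\leq e^{C'\ell} \qquad (|t-c_Q|<R\ell).
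\end{equation}

\emph{Step 3: the product.} Define, for $t\in\C$,
\[ H(t):=\sin\big(\pi(m't-i)\big)\prod_{Q\text{ remote}}\Phi_Q(t), \qquad \Omega(t):=\sup_{Q\text{ remote}}\big(2R\ell_Q-|t-c_Q|\big)_+, \]
with $\Omega:=0$ if there are no remote intervals. The function $\Omega$ is $1$-Lipschitz and $\Omega(t)\leq|t|$. The term belonging to $Q$ has integral $4R^2\ell_Q^2$ over $\R$ and vanishes unless $|t|\geq|c_Q|/2$. Thus \eqref{short} gives $\int_\R\Omega(t)(1+t^2)^{-1}dt\leq16R^2m$.

The intervals are disjoint and have length at least $1/m$. So by \eqref{far}, the sum of $|\Phi_Q(t)-1|$ over those $Q$ with $|t-c_Q|\geq R\ell_Q$ is at most
\[ C\int_{\{x\in\R\,:\,|x-t|\geq1/m\}}\frac{dx}{|x-t|^2}\leq C. \]
The same estimate shows that the product converges locally uniformly. Its poles are simple and belong to $\mathcal L$, which is the zero set of the sine, so $H$ is entire. For $t\in K$ every remote interval satisfies \eqref{far}, and so $|H|\geq1/C$ on $K$.

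Now consider the remote intervals with $|t-c_Q|<R\ell_Q$. The longest has length $\ell_*\leq\Omega(t)/R$, and all of them lie within $(R+1)\ell_*$ of $t$. So their lengths add up to at most $3\Omega(t)$. By \eqref{near},
\[ |H(t)|\leq C\exp\big(\pi m'|\Im t|+C_1\Omega(t)\big) \qquad\text{when }\dist(t,\mathcal L)\geq\frac1{2m'}. \]
By the maximum principle in the omitted discs, $H$ has bounded exponential type. The displayed estimate applies to all real $t$. If $t$ lies in a remote interval, the first inequality in \eqref{near} supplies the additional factor $\sigma(t)$.

Finally, take $W$ and $c$ from Lemma \ref{multiplier}, and choose an integer $h\geq C_1/c$. The function $F:=\Pi HW^h$ has the required properties.
\end{proof}

\section{Proof of Theorem \ref{linethm}} \label{linesec}

Clearly (i) implies (iv). Assume (iv), with Bessel bound $B$. By \eqref{calderon}, the functions $F_\alpha:=B^{-1/2}\widehat\psi_\alpha$ are bounded by $1$ on $\R$. They satisfy the hypotheses of Proposition \ref{below} with a common $a$. We obtain $m$-screens with $\sigma_\alpha\leq\one_K+|F_\alpha|^2$. Hence $\sum_{\alpha,T}\sigma_\alpha^T\leq\const+1$ almost everywhere, which is (v).

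Assume (v), and let $F_\alpha$ be given by Proposition \ref{above}. The functions $G_\alpha:=|F_\alpha|^2$ have spectrum in a fixed interval and are uniformly bounded below on $(1-\theta)K$. They also satisfy $G_\alpha\leq C^2\sigma_\alpha$. Lemma \ref{smoothing} gives (iii). \qed

\begin{proof}[Proof of Corollary \ref{bilip}]
Let $h$ be $L$-bi-Lipschitz. The intervals $h(T)$ form a tiling, with $\theta/L^2$ in place of $\theta$. In the normalized coordinates of $T$ and $h(T)$, the map $h$ becomes an $L^2$-bi-Lipschitz map $h_T$ which preserves $K$. Transport the intervals and points of the screen of $T$ by $h_T$. The conditions \eqref{short} persist with a larger $m$. Each factor $|t-z|/(2|Q|)$ increases at most $L^4$-fold, and this is compensated by listing every point $1+\lceil4\log_2L\rceil$ times. So (v) holds for the new tiling.
\end{proof}

\section{Proof of Theorem \ref{whitneythm}} \label{whitneysec}

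Suppose that $E$ is thin. For every tile we use the intervals
\[ Q_{\pm j}:=\pm\big[j^2-\tfrac12,\,(j+1)^2-\tfrac12\big), \qquad j\geq1, \]
which satisfy \eqref{short} with an absolute constant. Given $T=(D,\xi_T)$ and $Q=Q_{\pm j}$, let $Q':=\xi_T+DQ$, and choose $k$ with $2^k\leq j^2|T|<2^{k+1}$. At most $8m$ points of $Z_k$ lie within $2^k$ of $Q'$. Move each to the nearest point of $\overline{Q'}$ and list it $m$ times. Add any $j$ further points of $Q'$. In normalized coordinates this defines a screen $\sigma_T$, whose parameter is independent of $T$. Since $2|Q'|\geq2^k/j$, for $\xi\in Q'$ we have
\[ \sigma_T^T(\xi)\leq2^{-j}\big(j\,\beta_k(\xi)\big)^m\leq Cj^{-2}\beta_k(\xi)^m\leq C\,\frac{|T|}{2^k}\,\beta_k(\xi)^m. \]

Fix $\xi$, and sort the tiles not containing $\xi$ according to the value of $k$ which occurs in this bound. The tiles with a given $k$ lie within $9\cdot2^k$ of $\xi$, so their lengths add up to at most $18\const\,2^k$. If there is such a tile, then $\dist(\xi,E)\leq C2^k$. Thus for almost every $\xi$,
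\[ \sum_T\sigma_T^T(\xi)\leq\const+C\sum_{k\,:\,C2^k\geq\dist(\xi,E)}\beta_k(\xi)^m. \]
Let $\xi'$ be a point of $E$ nearest to $\xi$. Then $\beta_k(\xi)\leq\beta_k(\xi')+2^{-k}\dist(\xi,E)$, so the right side is bounded by \eqref{thin}. This proves (v).

Conversely, suppose that $E$ is porous and that windows $\psi_T$ generate an adapted Bessel sequence. Let $Q$ be a dyadic interval which meets $E$. It contains an interval of length $\nu|Q|$ missing $E$, and some tile $T=T(Q)$ meets the middle third of that interval. By the Whitney condition $|T|$ is comparable to $|Q|$. It follows that each tile arises from boundedly many $Q$.

Apply Lemma \ref{minmod} to $B^{-1/2}\widehat\psi_T$, with $t_0=0$ and a sufficiently large fixed $\rho$. We obtain at most $n_0$ points $x_i\in\overline Q$ such that
\[ |\widehat\psi_T^{\,T}(\xi)|\geq c\prod_i\frac{|\xi-x_i|}{|Q|} \qquad (\xi\in Q), \]
where $c>0$ and $n_0\geq1$ do not depend on $Q$. Let $Z_k$ be the set of all these points for $|Q|=2^k$. It has at most $3n_0$ points in any interval of length $2^k$, and the product above is at least $\beta_k(\xi)^{n_0}$. For $\xi\in E$, sum the squares over the dyadic intervals containing $\xi$. By \eqref{calderon}, which holds at every point, $\sum_k\beta_k(\xi)^{2n_0}\leq C$. So $E$ is thin, with $m=3n_0$. \qed

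\section{Proof of Theorem \ref{weightthm}} \label{weightsec}

By Theorem \ref{whitneythm} and Proposition \ref{cantor}, two implications remain. Frames give the $A_1$ property, and the $A_1$ property fails for $E(q)$ when \eqref{series} does.

\subsection{Frames give the inequality}
Compact support enters through a level set argument like that of Chang, Wilson and Wolff \cite{CWW}. Take windows $\psi_T$ as in (iii), and fix $\eta\in C_c^\infty$ with $\widehat\eta\geq\frac12$ on $K$. Let $P_T$ and $P_T'$ be the multiplier operators with symbols $\widehat\psi_T^{\,T}$ and $\widehat\eta^{\,T}$. For a fixed $a$, their kernels are supported in $|x|\leq a/|T|$.

Let $v_T(x)$ be the mean of $w$ over the interval with center $x$ and radius $a/|T|$. By Cauchy--Schwarz, $\int|P_T'g|^2w\leq C\int|g|^2v_T$. If $v_T(x)>s$, then this interval lies in $\{Mw>s\}$, and so $P_Tf(x)=P_T(f\one_{\{Mw>s\}})(x)$. By Plancherel's theorem and \eqref{calderon},
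\begin{equation} \label{layer}
\begin{split}
\sum_T\int|P_T'P_Tf|^2w&\leq C\int_0^\infty\sum_T\int_{\{v_T>s\}}|P_Tf|^2\,dx\,ds\\
&\leq C\int_0^\infty\int_{\{Mw>s\}}|f|^2\,dx\,ds=C\int|f|^2Mw.
\end{split}
\end{equation}

Now let $w\in A_1\subset A_2$. We use two standard facts, in which the constants depend only on the $A_2$ constant of $w$. Projections to half-lines are bounded on $L^2(w)$ \cite{HMW}, and hence so are multipliers of bounded variation. Also, $\|g\|_{L^2(w)}^2\leq C\sum_J\|S_Jg\|_{L^2(w)}^2$, where $J$ runs over the intervals $\pm[2^j,2^{j+1})$ \cite{Ku}.

For $T=\frac32J$, the multipliers $\one_J/(\widehat\psi_T^{\,T}\widehat\eta^{\,T})$ have uniformly bounded variation. The first fact gives $\|S_Jf\|_{L^2(w)}\leq C\|P_T'P_Tf\|_{L^2(w)}$. The second fact is invariant under modulation and dilation. Applied to each half of a bounded component $I$ of $\R \setminus E$, and to each unbounded component, it gives $\|S_If\|_{L^2(w)}^2\leq C\sum_{J\subset I}\|S_Jf\|_{L^2(w)}^2$. Together with \eqref{layer}, these prove \eqref{rdf}.

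\subsection{Failure when the series diverges}
Suppose that the $q_n$ are integers and that \eqref{series} fails. We use a lacunary product, a device which also appears in \cite{SS}. Here the factors must fit a prescribed Cantor set, and the mass which each factor places in a gap must be bounded below by a fixed power of the ratios.

Let $R\geq128$ be an integer. Choose $b$ so large that $p:=2^b$ satisfies $(4\pi R)^p/p!\leq1/R$ and that $3^b\geq4R$. Since \eqref{series} fails for $m=2p+1$, there is an $n_0$ such that the integers $L_j:=\ell_{n_0+(j-1)b}/\ell_{n_0+jb}$ satisfy $\sum_{j\geq1}L_j^{-2p-1}=\infty$. Norms of $1$-periodic functions are taken in $L^2[0,1]$.

\emph{Step 1: one factor.} Fix $j$ and write $L=L_j$. Rescale an interval of generation $n_0+(j-1)b$ to $[0,L]$. Its descendants $b$ generations later are the intervals $[d,d+1]$, where $d$ runs over a set $\mathcal D_j$ of $p$ integers. Its central gap contains $(d,d+1)$ for every $d$ in
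\[ \mathcal G_j:=\Z\cap[L/3,\,2L/3-1], \qquad L/4\leq\#\mathcal G_j\leq L. \]
Let $\varphi(x)$ be the average of $e(dx)$ over $d\in\mathcal G_j$. Then $1/L\leq\|\varphi\|^2\leq4/L$, and $|\varphi(x)|\geq\frac12$ for $|x|\leq1/L$.

Interpolate $y\mapsto e(yx)$ at the nodes $\mathcal D_j$ by Lagrange's formula. For $y\in[0,L]$ the error is at most $(2\pi|x|L)^p/p!$, and the basis polynomials are at most $L^{p-1}$. Averaging over $y\in\mathcal G_j$ produces a function
\[ g(x)=\varphi(x)-\sum_{d\in\mathcal D_j}c_d\,e(dx), \qquad |c_d|\leq L^{p-1}, \]
with $|g(x)|\leq1/R$ for $|x|\leq2R/L$ and with $\|g\|^2\leq L^{2p}$. Put $g_j:=g/\|g\|$, $\varphi_j:=\varphi/\|g\|$ and $\delta_j:=\|\varphi_j\|^2$. Then $L_j^{-2p-1}\leq\delta_j\leq1$ and
\begin{equation} \label{gadget}
\int_{|x|\leq1/L_j}|\varphi_j|^2\geq\frac{\delta_j}8, \qquad |g_j(x)|^2\leq\frac{\delta_jL_j}{R^2}\quad\text{for }|x|\leq\frac{2R}{L_j}.
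\end{equation}

\emph{Step 2: the function.} Choose $n$ with $1\leq\delta_1+\dots+\delta_n\leq2$. Dilations preserve $A_1$ constants, so we may rescale $E(q)$ to make $\ell_{n_0+nb}=1$. Let $N_j:=L_{j+1}\cdots L_n$, so that $N_n=1$, and define
\[ f(x):=\prod_{j=1}^ng_j(N_jx), \qquad h_j(x):=|\varphi_j(N_jx)|^2\prod_{i>j}|g_i(N_ix)|^2. \]
Let $\chi$ be a Schwartz function with $\int_\R|\chi|^2=1$ and $\supp\widehat\chi\subset(0,1)$. Then $\int_\R|\chi|^2u=\int_0^1u$ for every bounded $1$-periodic $u$.

The frequencies of $f$ are the integers $\sum_id_iN_i$ with $d_i\in\mathcal D_i\cup\mathcal G_i$. A choice of digits $d_i\in\mathcal D_i$ for $i<j$ determines an interval of generation $n_0+(j-1)b$. Projecting $f\chi$ to its central gap retains exactly the terms which begin with these digits and have $d_j\in\mathcal G_j$. The coefficients of $g_i$ on $\mathcal D_i$ have squared sum $1-\delta_i$. Summing over these gaps therefore gives
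\begin{equation} \label{squarefn}
\sum_I|S_I(f\chi)|^2\geq|\chi|^2\sum_{j=1}^nh_j\prod_{i<j}(1-\delta_i).
\end{equation}

\emph{Step 3: the weight.} Let $r_j:=1/(N_jL_j)$, which increases with $j$. Let $A_j(s)$ be the set of points within $sr_j$ of $N_j^{-1}\Z$. Let $U$ be the union, over all $j$, of the intervals $[y-r_j,y+r_j]$ whose centers $y\in N_j^{-1}\Z$ lie in no $A_i(R)$ with $i>j$. The concentric intervals of radius $Rr_j/2$ are pairwise disjoint.

Suppose that $x$ lies in no $A_j(R)$, and let $V$ be an interval containing $x$. If $V$ meets one of the intervals forming $U$, then $3V$ contains its enlargement. Hence $M\one_U(x)\leq6/R$. Put $w:=(M\one_U)^{1/2}$. This weight is $1$-periodic, is at most $1$, and equals $1$ almost everywhere on $U$. Its $A_1$ constant is bounded by an absolute constant \cite{CR}.

\emph{Step 4: the two sides of \eqref{rdf}.} The product $\prod_{k>i}|g_k(N_kx)|^2$ has frequencies in $(-N_i,N_i)$. Its integral against a function of $N_ix$ therefore factors, and by induction its mean is $1$. For any $1$-periodic $v\geq0$, this and \eqref{gadget} give
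\[ \int_{A_i(2R)\cap[0,1]}v(N_{i-1}x)\prod_{k\geq i}|g_k(N_kx)|^2dx=\int_{|y|\leq2R/L_i}v(L_iy)|g_i(y)|^2dy\leq\frac{4\delta_i}R\int_0^1v. \]

Apply this to $|f|^2$, for which $\int v=1$, and sum over $i$. We obtain
\[ \int_\R|f\chi|^2w=\int_0^1|f|^2w\leq\Big(\frac6R\Big)^{1/2}+\frac8R. \]
Next apply it to $h_j$ with $i>j$, for which $\int v=\delta_j$. The set $U$ contains $A_j(1)\setminus\bigcup_{i>j}A_i(2R)$, so the first inequality in \eqref{gadget} gives
\[ \int_0^1h_jw\geq\frac{\delta_j}8-\frac{8\delta_j}R\geq\frac{\delta_j}{16}. \]
By \eqref{squarefn},
\[ \sum_I\int_\R|S_I(f\chi)|^2w\geq\frac1{16}\Big(1-\prod_{j=1}^n(1-\delta_j)\Big)\geq\frac{1-e^{-1}}{16}. \]
Letting $R\to\infty$ shows that $E(q)$ does not have the $A_1$ property. \qed

\end{document}
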